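# Existence of multifractal two-particle bound states in the insulating Aubry-André chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two interacting particles in the insulating Aubry-André chain can form extended bound pairs, and numerical scaling suggests that these pairs are multifractal. We prove that multifractal pair states exist. Their dimensions $D_q$ lie strictly between 0 and 1 and decrease strictly with $q$, on all sufficiently large scales and for every phase of the potential. For the onsite Hubbard interaction this holds at tuned couplings, for potential strengths $2<\lambda\le 2.4$ and suitable irrational frequencies. With one additional finite-range term it holds at the golden mean for every $\lambda>2$. The proof converts the projected Green function into an exact $2\times2$ transfer matrix, which is then renormalised.

## I. Introduction

An inhomogeneous potential can stop the motion of a quantum particle [1]. In the Aubry-André chain this happens at all energies once the potential strength exceeds $\lambda=2$ [2]. This is a theorem for Diophantine frequencies and almost every phase [3]. Interactions can restore transport, and the theory of many-body localisation asks whether the resulting states are ergodic [4].

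The question already arises for two particles. Flach, Ivanchenko and Khomeriki found extended bound pairs in the insulating chain [5]. Frahm and Shepelyansky confirmed them in larger systems and saw signs of fractality [6]. Thongjaomayum, Flach and Andreanov then fitted $q$-dependent dimensions in chains of up to 7000 sites and concluded that the pairs are multifractal [7].

The evidence for multifractality has remained numerical. Bourgain and Kachkovskiy proved two-particle localisation at large $\lambda$ away from certain energies, and announced absolutely continuous spectrum for particles whose potentials are nearly in antiphase [8]. Rigorous work on critical scaling, such as Koch's renormalisation fixed point [9] and the diffusion exponent of Li and You [10], concerns one particle at self-duality.

Can interaction-induced multifractality persist to arbitrarily large sizes? We show that it can. Section II defines the model and states the theorems. Section III develops the required tool for one-dimensional transfer matrices, and Sec. IV applies it to two particles. Section V concludes.

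## II. Setting the scene

The one- and two-particle Hamiltonians are
$$(H_1\psi)_n=\psi_{n+1}+\psi_{n-1}+\lambda\cos2\pi(\theta+n\alpha)\,\psi_n,$$
$$H=H_2+uP,\qquad H_2=H_1\otimes1+1\otimes H_1,$$
where $P$ projects onto doubly occupied sites. The particles are bosons. We take $\alpha\in(0,1)$ of *bounded type*, meaning irrational with bounded continued fraction coefficients. The golden mean is an example.

Following Ref. [11], put $G_0=(E-H_2)^{-1}$ and $\tilde G_0=PG_0P$. For $E$ outside the spectrum of $H_2$, the polynomially bounded solutions of $H\Psi=E\Psi$ are
$$\Psi=uG_0\psi,\qquad (1-u\tilde G_0)\psi=0,\qquad \psi_n=\Psi_{nn}.\tag{1}$$

For an interval $I$ of $N$ sites define
$$\mathrm{PN}_q(I)=\frac{\sum_{n,m\in I}|\Psi_{nm}|^{2q}}{\big(\sum_{n,m\in I}|\Psi_{nm}|^2\big)^q},\qquad D_q(I)=\frac{\ln \mathrm{PN}_q(I)}{(1-q)\ln N}.$$

A polynomially bounded solution is a *multifractal bound state* if it has two properties.

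1. It satisfies $|\Psi_{nm}|\le Ce^{-c|n-m|}a_n$, where $a_n$ is its largest amplitude within a fixed distance of $(n,n)$.
2. For all $0<q<q'$ different from 1 there is $c>0$ such that every sufficiently long $I$ satisfies
$$c\le D_{q'}(I)\le D_q(I)-c\le 1-2c.\tag{2}$$

Inequality (2) excludes localised, uniformly extended and monofractal states.

**Theorem 1 (Hubbard interaction).** *Let $2<\lambda\le2.4$. Let $M$ be a sufficiently large even integer, and let $\alpha$ be of bounded type and sufficiently close to $1/M$. There are uncountably many pairs $(u,E)$, with either sign of $u$, for which the following holds at every $\theta$. The polynomially bounded solutions of $H\Psi=E\Psi$ form a two-dimensional space, and every nonzero real one is a multifractal bound state.*

Let $P_\rho$ project onto $|n-m|=\rho$.

**Theorem 2 (golden mean and arbitrary $\lambda$).** *Fix any $\lambda>2$, any $u$ and any $\alpha$ of bounded type. If $\rho\ge2$ and $|\cos\pi\alpha\rho|$ is sufficiently small, the same conclusion holds for $H+VP_\rho$ at uncountably many pairs $(V,E)$. These satisfy $V\lambda|\cos\pi\alpha\rho|\to2$ as $\cos\pi\alpha\rho\to0$.*

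Theorem 1 also bears on the Green function participation number $I_2=(\sum|\tilde g|)^2/\sum|\tilde g|^2$ of Ref. [7]. Near a simple pole in a finite chain, a row $\tilde g$ of the projected Green function is proportional to $\Psi_{nn}$. For the amplitudes $\Psi_{nn}$ of our states, Eq. (8) below gives $I_2=N^{D_{1/2}+o(1)}$. This exponent is strictly larger than $D_2$.

## III. Single particle: critical transfer matrices

A cocycle $(\alpha,A)$ consists of a frequency and a real analytic, 1-periodic function $A(\theta)\in SL(2,\mathbb R)$. Its solutions are $v_n=A_n(\theta)v_0$, where $A_n(\theta)=A(\theta+(n-1)\alpha)\cdots A(\theta)$. Solutions are taken real and nonzero.

Let $L(y)$ be the Lyapunov exponent on the line $\operatorname{Im}\theta=y$. For irrational $\alpha$ we use these facts [12, 13].

- $L$ is even, convex and piecewise affine, with slopes in $2\pi\mathbb Z$.
- Where $L(y)>0$, it is affine near $y$ exactly when the cocycle is uniformly hyperbolic on that line.
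- $L$ is jointly continuous in $(\alpha,A)$.

Here *critical* means that $\alpha$ has bounded type, $A$ is homotopic to a constant, and $L(y)=2\pi|y|$ near $y=0$. Write $Z_p(I)=\sum_{n\in I}\|v_n\|^p$.

**Proposition 1.** *A critical cocycle has polynomially bounded solutions. If $0\le p<p''$, $0<\omega<1$ and $p'=\omega p+(1-\omega)p''$, there are $C,c>0$ such that*
$$Z_{p'}(I)\le CN^{-c}Z_p(I)^\omega Z_{p''}(I)^{1-\omega}\tag{3}$$
*for every phase, solution and interval.*

Conjugacies $A\mapsto C(\theta+\alpha)A(\theta)C(\theta)^{-1}$ will be real analytic and periodic up to sign. Overall signs do not affect norms and are suppressed. The symbol $\asymp$ means equality up to constant factors.

### A. Absence of analytic invariants

**Lemma 1.** *Let $v_n$ solve a critical cocycle, with phases $\theta_n=\theta+n\alpha$. Let $R\not\equiv0$ be a real analytic symmetric matrix on an open arc. Then $v_n^TR(\theta_n)v_n$ is not constant over the $n$ for which $\theta_n$ lies in the arc.*

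*Proof.* No iterate of the cocycle has a real analytic invariant line field, even over a finite cover of the circle. The exponent along such a field would be affine and even in $y$, hence constant. But it must be a nonzero multiple of $\pm L(y)$.

Suppose the expression is identically zero. Take a minimal subset $Y$ of the closure of the projective orbit. Over a subarc, $Y$ lies in at most two disjoint analytic graphs, the null directions of $R$. Since $Y$ is closed and projects onto the circle, over a smaller arc it equals one or both graphs. By minimality, $Y$ is an analytic finite cover of the circle, which we have excluded.

Suppose the expression is a nonzero constant. Apply the first case to $R(\theta)-A_j(\theta)^TR(\theta+j\alpha)A_j(\theta)$ on each overlap of arcs. These differences vanish, so $R$ extends to an invariant analytic form on the circle, with constant determinant.

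If $\det R\le0$, its null directions give an excluded line field. If $\det R>0$, then $A$ is conjugate to a rotation. Its angle is periodic because $A$ is homotopic to a constant, so $L(y)=0$ near zero. This is again a contradiction. ∎

### B. A bounded normal form

Call $A$ *first order* if its entries are trigonometric polynomials of degree at most one. The next proof adapts Birkhoff's gluing method for difference equations.

**Lemma 2.** *Every critical cocycle is conjugate to a first-order one whose norm is at most a universal constant $C_0$.*

*Moreover, suppose critical cocycles with uniformly bounded continued fraction coefficients converge on a strip to a first-order critical cocycle. Then they can be made first order by conjugacies tending to the identity on a fixed strip.*

*Proof.* Put $\zeta=e^{2\pi iz}$. On a strip $0<\operatorname{Im}z<y_1$ the cocycle is uniformly hyperbolic. Its invariant line bundles are holomorphic and trivial, and the expanding multiplier has winding number $-1$. Solving a scalar cohomological equation gives a holomorphic periodic $B(z)\in SL(2,\mathbb C)$ with
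$$B(z+\alpha)^{-1}A(z)B(z)=\operatorname{diag}(\mu/\zeta,\ \zeta/\mu),\qquad|\mu|=1 .$$

Consider row vectors $\ell$ on $|\operatorname{Im}z|<y_1$ such that $\ell B$ extends holomorphically to $|\zeta|<1$, with the conjugate condition outside the unit circle. They are the sections of a rank-two bundle of degree zero on the sphere. By the Birkhoff-Grothendieck theorem this bundle is $\mathcal O(j)\oplus\mathcal O(-j)$.

If $j=0$, two real sections form a conjugacy. The conjugated matrix has at most simple poles at $\zeta=0,\infty$, so it is first order.

If $j>0$, take a section vanishing at $\zeta=0$ and multiply it by $\zeta^{-1/2}$. Its real or imaginary part is a nonzero antiperiodic $\ell$ with $\ell B=O(|\zeta|^{1/2})$. Set
$$\ell^+(z)=\ell(z+\alpha)A(z),\qquad \ell^-(z)=\ell(z-\alpha)A(z-\alpha)^{-1}.$$
Then $\ell^\pm B=O(|\zeta|^{-1/2})$. Hence $\det(\ell^+,\ell)$ is constant, and it is nonzero because there is no invariant line field. Likewise $\det(\ell^+,\ell^-)$ has degree at most one. In the frame $(\ell^+,\ell)$ the cocycle is therefore a first-order Schrödinger matrix.

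For the convergence statement, note that $B$ for a first-order critical cocycle can be chosen holomorphic on the whole disc $|\zeta|<1$. Stability of hyperbolicity and the uniform Diophantine bound give $B_i\to B$ near an interior circle. The gluing matrices $B_iB^{-1}$ tend to the identity, so the bundles are trivial, with frames tending to the identity.

It remains to bound the norm. Write $A=X_0+X\cos2\pi\theta+Y\sin2\pi\theta$. Convexity extends $L(y)=2\pi|y|$ to all $y$. Letting $y\to\infty$ shows that the oscillating part of $\operatorname{tr}A$ has amplitude 2.

Since $\det A=1$, the matrices $X_0,X,Y$ are orthogonal for the quadratic form $\det$, with $\det X=\det Y=d$ and $\det X_0=1-d$. There are three cases.

- If $d>0$, shrinking $X_0$ to zero keeps the determinant positive and produces a loop of odd winding. This is excluded.
- If $d=0$, the oscillating part is a cosine times a fixed rank-one matrix. A constant conjugacy gives the transfer matrix of $H_1$ at $\lambda=2$.
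- If $d<0$, a constant conjugacy makes $X_0^{-1}X$ and $X_0^{-1}Y$ symmetric and traceless. A singular value decomposition then gives the form $R_\chi\Delta_bR_\phi\Delta_aR_{-\phi}$. Here $R$ denotes a rotation, $\Delta_a=\operatorname{diag}(e^a,e^{-a})$, $\phi=\pm\pi\theta+\text{const}$, and $\sinh a\sinh b=1$.

In the last case, conjugation by $\Delta_aR_{-\phi}$ and a constant rotation exchanges $a$ and $b$. We may thus assume $0<a\le b$, and conjugate to $\Delta_{b/2}R_\phi\Delta_aR_{\chi-\phi}\Delta_{b/2}$. Both $e^a$ and $e^b\sinh a$ are at most $1+\sqrt2$.

In both surviving cases all entries are now bounded by 3, apart from the mean of the upper left entry. If that mean exceeded 20 in modulus, the cone $|v^{(2)}|\le|v^{(1)}|$ would be invariant and expanded. This would give $L(0)>0$. ∎

### C. Renormalisation

We use the monodromisation of Buslaev and Fedotov [14], which is closely related to the renormalisation of Ref. [15]. Choose a real analytic $SL(2)$-valued solution of $\Phi(z+\alpha)=A(z)\Phi(z)$. It exists because the corresponding bundle over $\mathbb R/\alpha\mathbb Z$ is trivial. Then
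$$\tilde A(s)=\Phi(-\alpha s-1)^{-1}\Phi(-\alpha s)$$
is a cocycle with frequency $1/\alpha$ modulo 1, and
$$A_n(z)=\Phi(z+n\alpha-j)\,\tilde A_j(-z/\alpha)\,\Phi(z)^{-1}.\tag{4}$$

Taking $j=\lfloor n\alpha\rfloor$ gives $L(y)=\alpha\tilde L(y/\alpha)$. Each of $A,\tilde A$ is homotopic to a constant exactly when the winding of $\Phi$ over $[0,x]$ is $O(x)$. Thus $\tilde A$ is critical.

Let $\mathcal K$ be the set of first-order critical cocycles of norm at most $2C_0$, with a fixed bound on the continued fraction coefficients. It is compact, by continuity of $L$.

At any point of $\mathcal K$, Lemma 2 lets us choose $\Phi$ so that $\tilde A$ is first order with norm at most $C_0$. At nearby points there are nearby solutions $\Phi$, since a gluing matrix close to the identity has a trivialisation close to the identity (Cartan's lemma). The second part of Lemma 2 then returns $\tilde A$ to $\mathcal K$.

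A finite cover of $\mathcal K$ now yields an infinite sequence $(\alpha_k,A^{(k)})\in\mathcal K$. The matrices $\Phi_k$ are bounded, uniformly in $k$, on each bounded part of a fixed strip $|\operatorname{Im}z|\le y_0$. Applying (4) $O(\ln|n|)$ times proves the polynomial bound in Proposition 1.

Let $Q_k$ be the continued fraction denominators, with $Q_{-1}=0$ and $Q_0=1$. Define
$$S_0(s,n)=A^{(0)}_n(s),\qquad S_{k+1}(s,n)=S_k(-\alpha_ks,n)\,\Phi_k(-\alpha_ks).$$
Induction gives
$$S_k(s+\alpha_k,n)A^{(k)}(s)=S_k(s,n+Q_k),\qquad S_k(s-1,n)=S_k(s,n+Q_{k-1}).$$
Put $l_j=\lfloor\operatorname{Re}s+j\alpha_k\rfloor$, $s_j=s+j\alpha_k-l_j$ and $n_j=jQ_k+l_jQ_{k-1}$. Then
$$S_k(s,n_j+n)=S_k(s_j,n)\,A^{(k)}_j(s).\tag{5}$$

Consecutive $n_j$ differ by between $Q_k$ and $2Q_k$. The original phases at all sites $n_j$ lie in one arc of length $O(1/Q_k)$. After a translation, any solution has the form $v_n=S_k(s,n)w_0$ with $0\le s<1$. Hence
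$$v_{n_j+n}=S_k(s_j,n)\,w_j,\qquad w_j=A^{(k)}_j(s)w_0.\tag{6}$$

### D. Moments

For fixed $p\ge0$ let
$$m_k(y)=\sum_{0\le n<2Q_k}\ \max_{0\le\operatorname{Re}s\le1,\ |\operatorname{Im}s|\le y}\|S_k(s,n)\|^p .$$

**Lemma 3.** *We have $m_k(y_0)\le Cm_k(0)$. For a sufficiently large fixed integer $d$,*
$$Z_p(I)\asymp m_k(0)\|w_j\|^p\tag{7}$$
*whenever $Q_{k+d}\le|I|\le2Q_{k+d+1}$ and $n_j\in I$. The constants do not depend on $k$, $I$ or the solution.*

*Proof.* By (5), enlarging the ranges of $\operatorname{Re}s$ and $n/Q_k$ by bounded amounts changes $m_k$ by a bounded factor. The definition of $S_{k+1}$ therefore gives $m_{k+1}(y)\asymp m_k(\alpha_ky)$.

The $\alpha_k$ stay away from 1. Apply the two-constants theorem to each $\ln\|S_k(\cdot,n)\|$ on the upper and lower halves of an enlarged rectangle, and sum using Hölder's inequality. For a fixed $c>0$ this gives
$$m_k(\alpha_ky_0)\le Cm_k(0)^cm_k(y_0)^{1-c}.$$
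The ratio $r_k=m_k(y_0)/m_k(0)$ thus obeys $r_{k+1}\le Cr_k^{1-c}$ and is bounded.

The upper bound in (7) follows from (6). For the lower bound, call $n$ *good* if the maximum of $\|S_k(\cdot,n)\|$ on the enlarged complex rectangle is at most $C'$ times its maximum on $[0,1]$. For large $C'$, good indices carry at least half of $m_k(0)$.

After normalisation, the good functions lie in a compact family of nonzero analytic matrices $F$. Lemma 1 with $R=F^TF$, together with compactness, gives fixed $j_0,c$ such that
$$\max_{|i-j|\le j_0}\|F(s_i)w_i\|\ge c\|w_j\|.$$
Take $p$-th powers and sum over good $n$, with $n_j$ near the centre of $I$. For large $d$ all sites involved lie in $I$, and each is counted at most twice. This proves (7), since all $\|w_j\|$ with $n_j\in I$ are comparable. ∎

**Lemma 4.** *No solution of a critical cocycle has $\|v_n\|\asymp1$ on $\mathbb Z$.*

*Proof.* Otherwise take a minimal subset $Y$ of the closure of $\{(\theta_n,v_n)\}$. We claim that some continuous positive form $F(\theta)$ satisfies $v^TF(\theta)v=1$ on $Y$.

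If a fibre of $Y$ contains two independent vectors, all $A_n$ are uniformly bounded. A bounded cocycle over a minimal rotation preserves a continuous positive form [16], which proves the claim in this case.

Otherwise every fibre lies in a line. If it contains $v$ and $cv$, minimality gives $cY=Y$, so $|c|=1$. Thus $\|v\|$ is a function of $\theta$ with compact graph. It is continuous, and the claim follows again.

Take a solution in $Y$. For $p=2$, Lemma 3 gives $m_k(y_0)\|w_0\|^2\le CQ_k$. For some $n=n(k)$, the functions $\|w_0\|S_k(\cdot,n)$ are therefore uniformly bounded on the enlarged rectangle.

Pass to a subsequence on which these functions converge to $S$. We may assume that the cocycles in $\mathcal K$, their initial phases, the unit initial vectors and the original phase at site $n$ also converge. Call the last limit $\theta_*$. By (6), the limiting critical cocycle has a solution with
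$$w_j^TS(s_j)^TF(\theta_*)S(s_j)w_j=1\qquad\text{whenever }0<s_j<1 .$$
This contradicts Lemma 1. ∎

*Proof of (3).* By Lemma 4 and compactness of $\mathcal K$, the norm $\|w_j\|$ varies by any prescribed factor within every stretch of some fixed length.

Split a long interval $I$ into $b$ nearly equal pieces $I_i$, and apply (7) to the pieces. For a sufficiently large fixed $b$, two of the ratios $Z_p(I_i)/Z_{p''}(I_i)$ differ by a factor of at least 2. On the other hand, the $b$ numbers $Z_p(I_i)$ are mutually comparable, and so are the $Z_{p''}(I_i)$. Hölder's inequality is therefore uniformly strict:
$$\sum_iZ_p(I_i)^\omega Z_{p''}(I_i)^{1-\omega}\le(1-c)\,Z_p(I)^\omega Z_{p''}(I)^{1-\omega}.$$
So the ratio $h=Z_{p'}/(Z_p^\omega Z_{p''}^{1-\omega})\le1$ satisfies $h(I)\le(1-c)\max_ih(I_i)$. Iterating $\log_bN-O(1)$ times proves (3). ∎

## IV. Two interacting particles: critical pairs and their multifractality

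### A. An exact transfer matrix for the pair

The operator in (1) has infinite range, but its slowly growing solutions form a finite-dimensional space. A related two-dimensional centre for long-range operators appears in Ref. [17].

Let $\mathcal B$ be a symmetric matrix with $\mathcal B_{n,n+m}=b_m(\theta+n\alpha)$. Assume that the periodic functions $b_m$ are real on the real axis, holomorphic, and $O(e^{-\gamma'|m|})$ on a closed strip. Suppose that for some $\gamma<\gamma'$ it has inverses $G_\pm$ throughout the strip on
$$W_\pm=\{\psi:\ e^{\mp\gamma n}\psi_n\in\ell^2\}.$$
This hypothesis survives small changes of $\alpha$ and $b_m$. Indeed, the weighted inverses have exponentially decaying coefficient functions, and the same functions give approximate inverses after the change.

Let $\chi$ be the indicator of $n\ge0$, and let $W=W_++W_-$. The commutator $[\mathcal B,\chi]$ maps $W$ compactly into $W_+\cap W_-$. Put
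$$\Gamma=(G_+-G_-)[\mathcal B,\chi].$$
Then $\mathcal B\Gamma=0$. If $\mathcal B\psi=0$, we have $\chi\psi=G_+[\mathcal B,\chi]\psi$ and $(1-\chi)\psi=-G_-[\mathcal B,\chi]\psi$. Thus $\Gamma$ is a compact projection onto the kernel of $\mathcal B$ in $W$. It is holomorphic in $\theta$ and norm continuous in all parameters, so its rank is locally constant.

On the kernel, the antisymmetric form $\phi^T[\mathcal B,\chi]\psi$ does not depend on the position of the cut. It is nondegenerate, since for $\phi=(G_+-G_-)f$ it equals $-f^T\psi$. If the rank is two, translation therefore acts as an analytic $SL(2,\mathbb R)$ cocycle in a frame normalised by this form.

**Lemma 5.** *Consider a continuous family of such operators of rank two, with parameters $|\nu|\le10$ and $\frac12\le\kappa\le2$. Its frequency may be rational. Assume:*

*(a) On a line $\operatorname{Im}\theta=y_*>0$ all cocycles are uniformly hyperbolic, with $L(y)=2\pi y+L_1$ nearby. Moreover $L_1<0$ at $\kappa=\frac12$ and $L_1>0$ at $\kappa=2$.*

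*(b) On the sides $\nu=\pm10$ the real cocycles are uniformly hyperbolic, with different rotation numbers.*

*Then every sufficiently close family, at a sufficiently close frequency of bounded type, contains uncountably many critical cocycles.*

*Proof.* Both assumptions are stable, because uniform hyperbolicity is open and the slope in (a) is a winding number. By (b), the cocycles are homotopic to a constant.

Choose a number strictly between the two lifted rotation numbers. The Poincaré-Miranda theorem gives a parameter with that rotation number and with $L_1=0$.

If $L(0)>0$ there, convexity makes the initial slope smaller than $2\pi$, hence zero. The real cocycle is then uniformly hyperbolic, so its rotation number lies in the countable set $\frac12(\mathbb Z+\alpha\mathbb Z)$. For every other choice $L(0)=0$, and convexity gives $L(y)=2\pi|y|$. ∎

Suppose now that $\mathcal B=1-u\tilde G_0$ has a critical cocycle. Let $v_n$ be the coordinate vector of the solution translated by $n$. Then $|\psi_j|\le Ce^{\gamma|j-n|}\|v_n\|$. In our applications $G_0$ decays faster than this in both coordinates, so
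$$|\Psi_{nm}|\le Ce^{-c|n-m|}\|v_n\|.$$
Conversely, compactness of the phase circle gives $\|v_n\|\le C\max_{|j|\le j_0}|\psi_{n+j}|$ for some fixed $j_0$. The pair is therefore bound, and for $q>0$ and long $I$,
$$\sum_{n,m\in I}|\Psi_{nm}|^{2q}\asymp\sum_{n\in I}|\psi_n|^{2q}\asymp Z_{2q}(I).\tag{8}$$

By (3), the function $-\ln(Z_{2q}/Z_2^q)/\ln N$ is strictly concave in $q$, with a margin uniform in large $N$ at any three fixed points. It equals $-1$ at $q=0$ and $0$ at $q=1$. By (8), its chord slopes from $q=1$ are $D_q(I)+o(1)$. They decrease strictly from the value 1 and are never negative. This proves (2).

For both theorems it thus suffices to verify Lemma 5.

### B. The golden mean: proof of Theorem 2

At separation $\rho$ the two potentials add up to
$$2\lambda\cos(\pi\alpha\rho)\cos2\pi(\theta+n\alpha+\rho\alpha/2).$$
Its smallness is the antiphase cancellation discussed in Ref. [8]. Put
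$$V=\frac{2\kappa}{\lambda|\cos\pi\alpha\rho|},\qquad E=V+\frac{4+2\nu}{V}.$$

Eliminate all other separations by a Schur complement. Its Neumann series converges with any fixed exponential weight when $V$ is large. Each state at separation $\rho$ has four neighbours, and adjacent such states share two. After multiplication by $V/2$ and a shift of $\theta$, the complement is
$$(\mathcal B\psi)_n=\psi_{n+1}+\psi_{n-1}+[2\kappa\cos2\pi(\theta+n\alpha)-\nu]\psi_n,$$
up to an operator of weighted norm $O(1/V)$.

Take $\gamma=10$, the strip $2\pi|\operatorname{Im}\theta|\le5$, and $2\pi y_*=4$. The limiting operator is invertible on $W_\pm$ because one hopping term dominates. Its kernel has dimension two. For $y\ge y_*$ the cosine dominates, giving (a) with $L_1=\ln\kappa$. The energies $\nu=\pm10$ lie on opposite sides of the spectrum, giving (b).

Lemma 5 applies, and $L_1=0$ forces $\kappa\to1$. The argument for (2) holds with $\psi_n=\Psi_{n,n+\rho}$ and the eliminated resolvent in place of $G_0$. ∎

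### C. The Hubbard interaction: proof of Theorem 1

Here the cancellation has a different origin. The interaction energy of a pair in a potential well depends on the position of the well relative to the lattice. We tune this dependence against that of the single-particle energy.

We work at $\alpha=1/M$ with $M\to\infty$, and put $\xi=2\pi M\theta$. By translation covariance it suffices to consider $\xi$ in a bounded complex set. We write $a\lesssim b$ for $a\le e^{o(M)}b$, allowing one such factor per power in geometric bounds. The symbol $\doteq$ means $\lesssim$ in both directions.

**Scales.** Define tunnelling rates in position and momentum by
$$\sinh\frac{r_x(x)}2=\sqrt{\frac\lambda2}\,\Big|\sin\frac x2\Big|,\qquad \sinh\frac{r_p(p)}2=\sqrt{\frac2\lambda}\,\Big|\sin\frac p2\Big|.$$
Let $\sigma_x$ and $\sigma$ be their averages over a period, and put
$$\sigma_\eta=\frac2\pi\int_0^{\pi/2}r_p,\qquad \eta=e^{-M\sigma_\eta},\qquad\Lambda=(\lambda/2)^M .$$
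Averaging $\ln(2+\lambda-2\cos p-\lambda\cos x)$ in both orders gives $\sigma_x=\sigma+\ln(\lambda/2)$.

Let $a=\sqrt{2/\lambda}$. From $x-x^3/6\le\operatorname{arsinh}x\le x$ we obtain, for $2<\lambda\le2.4$,
$$\sigma-\sigma_\eta\ge\frac{4a}\pi\Big(\sqrt2-1-\frac{a^2}9\Big)>0.37>2\ln\frac\lambda2 .\tag{9}$$
This inequality is the reason for the restriction on $\lambda$.

Chambers' formula [18] gives the single-particle energies at Bloch phase $\varphi$ as the roots of
$$\mathcal P(\varepsilon)=2\cos\varphi+2\Lambda\cos\xi,$$
where $\mathcal P$ is monic of degree $M$ and independent of both phases. Let $\varepsilon_0$ be its largest zero, and set $t=1/\mathcal P'(\varepsilon_0)$ and $t'=\Lambda t$.

The standard harmonic approximation [19] places band $j$, counted from the top, at $2+\lambda-[\pi\sqrt{2\lambda}(2j+1)+o(1)]/M$. It also gives Gaussian states for the top band. Let $\pi_1$ project onto that band, and let $\Pi=\pi_1\otimes\pi_1$.

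**Weighted resolvents.** We use Agmon weights, as in Ref. [19]. The resolvent of $H_1$ is $O(M)$ for $\operatorname{Re}z\ge\varepsilon_0-2/M$ and $|z-\varepsilon_0|\ge1/M$. The same holds for $H_2$ about $2\varepsilon_0$.

These bounds survive imaginary shifts of order $1/M$ in phases and momenta. The perturbations are $O(1/M)$ multiples of $\sin x$ and $\sin p$, plus $O(M^{-2})$. Since $\sin^2x,\sin^2p\le C(2+\lambda-H_1)$, their products with the resolvent are $O(M^{-1/2})$.

The bounds also survive conjugation by the following weights $e^f$, for any fixed $\delta>0$.

- In position, each particle may carry a weight with increments at most $(r_x(2\pi n/M)-\delta)_+$.
- In momentum, Fourier transform both the sites and the real phase $\theta$. The potential shifts the Fourier index $m$ of $\theta$ by $\pm1$ and one momentum by $\pm2\pi/M$. For one particle, $f(m)$ may have increments at most $(r_p(p)-\delta)_+$.
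- For two particles of total momentum $p\in[-\pi,\pi]$, the kinetic energy is at most $4\cos(p/2)$. Increments up to $(r_p(p/2)-\delta)_+$ are then allowed.

To prove this, let $H'$ be the conjugated operator. It differs from the original only away from the wells. There its Hermitian part lies below the band by a fixed amount, because each hopping is multiplied by the hyperbolic cosine of an increment.

Choose nested cutoffs $\chi_i$ supported away from the wells and varying on scale $M$. If $(z-H')\psi=g$, then
$$\|\chi_i\psi\|\le C\|g\|+CM^{-1}\|\chi_{i+1}\psi\|.$$
Two iterations bound the difference between the operators, applied to $\psi$, by $C\|g\|+CM^{-2}\|\psi\|$. The unweighted resolvent bound now gives $\|\psi\|\le CM\|g\|$. The same argument applies to the adjoint.

Contour integration consequently bounds $\pi_1$ and $\Pi$ by $C$ in all these weighted norms. It bounds $G^\perp=G_0(1-\Pi)$ by $CM$ for $|E-2\varepsilon_0|\le1/(2M)$. All the two-particle weights commute with $P$.

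**The top band.** Apply $\pi_1$ to Gaussians centred at the sites $jM$ and cut off at distance $M^{3/4}$. Their bilinear Gram matrix is $1+o(1)$, with off-diagonal entries $\lesssim e^{-M\sigma_x|i-j|}$. Multiplication by its inverse square root gives a Wannier basis $|j\rangle$, analytic in $\xi$ and obeying the weighted bounds. In particular, the bandwidth at fixed $\xi$ is $\lesssim e^{-M\sigma_x}$.

The other zeros of $\mathcal P$ are at distance at least $c/M$ from $\varepsilon_0$. Hence, for $|z-\varepsilon_0|\le M^{-3}$,
$$\mathcal P(z)=t^{-1}(z-\varepsilon_0)\big[1+O(M^2|z-\varepsilon_0|)\big].\tag{10}$$
The bandwidth bound at $\cos\xi=0$ therefore gives $t\lesssim e^{-M\sigma_x}$.

Conversely, convexity gives $1/t\le CM\mathcal P(2+\lambda)$. The last factor is the trace of a product of $M$ slowly varying matrices with spectral radii $e^{r_x}$. Grouping them into long blocks of fixed length shows that it is $\lesssim e^{M\sigma_x}$. Thus
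$$t\doteq e^{-M\sigma_x},\qquad t'\doteq e^{-M\sigma}.$$

By (10), the onsite energy in the Wannier basis is $\varepsilon_0+2t'\cos\xi+O(M^2t'^2)$. The hopping has symbol $t(2\cos\varphi+o(1))$.

**The interaction.** For $|u|\le M^{-2}$, exact elimination of the other bands gives
$$H_{\rm eff}=\Pi H_2\Pi+\mathcal T,\qquad \mathcal T=u\,\Pi P(1-uPG^\perp P)^{-1}P\Pi .$$
The position weights and the two factors $P$ give
$$|\langle i,i'|\mathcal T|j,j'\rangle|\lesssim|u|\,t^{\max(|i-j|+|i'-j'|,\ |i-i'|+|j-j'|)}.\tag{11}$$

Let $\tau(\xi)=\sum_l\tau_le^{il\xi}$ be the trace of $\mathcal T$ per period. It is even by reflection symmetry. By (11), it differs from $\langle0,0|\mathcal T|0,0\rangle$ by $\lesssim|u|t^2$. Its first-order term is $ug(\xi)$, where
$$g=\sum_{n=1}^M\pi_1(n,n)^2=\sum_lg_le^{il\xi},\qquad 1/M\le g_0\le1 .$$

By cyclicity, $\tau$ is the trace per period of $uP\Pi P(1-uPG^\perp P)^{-1}$. Its $l$-th harmonic transfers total momentum $2\pi l$. The two-particle momentum weight therefore gives
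$$|\tau_l-ug_l|\lesssim|u|^2\eta^{|l|}.\tag{12}$$

We claim that
$$|g_l|\lesssim\eta\,t'^{\,|l|-1}\quad(l\ne0),\qquad g_1\doteq\eta,\quad g_1>0.\tag{13}$$

Let $c_m$ be the Fourier coefficients of $\pi_1(0,0)$ in $\theta$, so that $g_l=M\sum_mc_mc_{lM-m}$. The one-particle weight bounds $c_m$ by $\exp(-\frac M{2\pi}\int r_p)$, with the integral minimised over intervals of length $2\pi|m|/M$.

A full period contributes a factor $t'$. An interval of length $x\le2\pi$ has integral at least $2\int_0^{x/2}r_p$, which is convex in $x$. Two such intervals of total length at least $2\pi$ therefore contribute at most $\eta$. Removing full periods and summing over $m$ proves the upper bound in (13).

For the lower bound, use $e^{M^3(H_1-\varepsilon_0)}=\pi_1+O(M^3t')$ at real $\theta$. The left side has nonnegative entries in momentum space. Hence $g_1\ge Mc_{M/2}^2$, up to an error $\lesssim t'$. Up to an error of the same size,
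$$2c_{M/2}=\sum_lc_{M/2+lM}=\int_0^{2\pi}\frac{dp}{2\pi}f_p(0)f_p(M/2).$$
Here $f_p$ is the positive normalised $M$-periodic top eigenvector of
$$\tfrac\lambda2[f(m+1)+f(m-1)]+2\cos(p+2\pi m/M)f(m).$$

Its maximum is at least $M^{-1/2}$ and lies within $O(\sqrt M)$ sites of the well. It changes by at most a factor $e^{r_p+o(1)}$ per step, since a faster decrease would force a sign change within a bounded number of steps. For $p$ within $1/M$ of $-\pi/2$, both factors in the integral are thus $\gtrsim\eta^{1/4}$. Since $t'/\eta$ is exponentially small by (9), this proves (13).

**Tuning.** Put $J=2t^2/\tau_0$. Given $(\nu,\kappa)$, choose $(u,E)$ so that
$$\tau_1=-2t'+\kappa J,\qquad E=2\varepsilon_0+\tau_0+(\nu+2)J.\tag{14}$$

To solve these equations, set
$$u_*=-2t'/g_1,\qquad u=u_*(1+z_1),\qquad E=2\varepsilon_0+u_*g_0(1+z_2).$$
By (12) and (13), they become $z_1=o(1)$ and $z_2-z_1=o(1)$, with errors holomorphic on $|z_i|\le\frac12$. Cauchy's estimate and contraction give a real solution, continuous in $(\nu,\kappa)$. Distinct parameters give distinct $(u,E)$.

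The resulting scales are
$$|u|\doteq|\tau_0|\doteq t'/\eta,\qquad |J|\doteq t'\eta/\Lambda^2 .$$
The harmonics of $\tau$ with $|l|\ge2$ sum to $\lesssim t'^2$. By (9), both $t'^2$ and $|u|t^2$ are exponentially smaller than $|J|$.

Now eliminate the states $|i,j\rangle$ with $i\ne j$. Their block of $H_{\rm eff}-E$ is $-\tau_0(1+o(1))$. By (11), their coupling to the states $|j,j\rangle$ is the nearest-neighbour hopping $t$, up to $o(t)$. These estimates hold with any fixed exponential weight in the Wannier indices.

At pair Bloch phase $K$, the remaining symbol is
$$2\varepsilon_0+\tau_0-E+(4t'+2\tau_1)\cos\xi+\frac{t^2}{\tau_0}(4+4\cos K)+o(J).$$
By (14) it equals
$$J\,[\,2\cos K+2\kappa\cos\xi-\nu+o(1)\,],\tag{15}$$
uniformly for bounded complex $K$ and $\xi$.

**Verification of Lemma 5.** Fix $M$ large. We have $t'\ll|E-2\varepsilon_0|\ll1/M$. At complex phases and momenta of the sizes above, the top band stays within $O(t')$ of $\varepsilon_0$. All other energies have real part below $\varepsilon_0-2/M$.

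Hence $E-H_2$ is invertible even when the particles have independent phases and independent weights of rate up to $20/M$. The approximate-inverse argument of Sec. IV A, on $\mathbb Z^2$, extends this to $\alpha$ near $1/M$. Thus $G_0$ decays at rate $\gamma'=20/M$ in both coordinates and depends continuously on $\alpha$.

Take $\mathcal B=1-u\tilde G_0$, $\gamma=10/M$ and $|\operatorname{Im}\xi|\le5$. The eliminations above preserve invertibility and kernels, and commute with translation by $M$ sites. The symbol (15) has no zeros on $\operatorname{Im}K=\pm10$. By Rouché's theorem it has exactly two between these lines, modulo $2\pi$.

So $\mathcal B$ is invertible on $W_\pm$, its kernel has dimension two, and
$$\operatorname{tr}A_M=\nu-2\kappa\cos\xi+o(1).$$

Near $\operatorname{Im}\xi=4$ this matrix is hyperbolic. Its expanding eigenvalue winds $-1$ times per period of $\xi$, and $ML(y)=2\pi My+\ln\kappa+o(1)$. This is assumption (a).

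For real $\xi$ and $\nu=\pm10$, the traces have opposite signs and modulus greater than 2. This is assumption (b).

Lemma 5 and Sec. IV A now prove Theorem 1 for $u<0$. The transformation $\Psi_{nm}\mapsto(-1)^{n+m}\Psi_{nm}$, $\theta\mapsto\theta+\frac12$ reverses the signs of $u$ and $E$, and gives the repulsive case. ∎

## V. Conclusions

We have proved that the Hubbard interaction creates multifractal bound pairs in an Aubry-André chain whose single-particle states are localised. The strict inequalities (2) hold on all sufficiently long intervals and at every phase. For these states, the multifractality inferred from finite chains in Ref. [7] is therefore not a finite-size effect. One additional interaction term gives the same result at the golden mean for arbitrarily strong potentials.

The states we construct occur at tuned couplings, and we do not prove that $D_q(I)$ converges. The particular point studied in Ref. [7], a pure Hubbard interaction $u=7.9$ at the golden mean and $\lambda=2.5$, is not covered. Whether multifractal pairs persist over an open set of Hubbard couplings remains open.
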